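\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{fullpage,times,microtype}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eqdef}{\coloneqq}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dhel}{d_{\mathrm{H}}}
\newcommand{\dchi}{d_{\chi^2}}
\newcommand{\dkl}{d_{\mathrm{KL}}}
\newcommand{\Bern}{\operatorname{Bern}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bw}{\mathbf{w}}
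\newcommand{\by}{\mathbf{y}}

\title{Independence Testing for Bounded Degree Bayesian Networks:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit \emph{independence testing} for a Bayesian network on $\{0,1\}^n$ whose unknown graph has in-degree at most $d$. Bhattacharyya, Canonne, and Yang showed that distinguishing product distributions from networks that are $\eps$-far from all of them has sample complexity $\tilde\Theta(2^{d/2}n/\eps^2)$. Their lower bound assumes $d=O(\log n)$ and rests on a long moment computation. We give a short, self-contained proof of both bounds. The new lower bound reduces to a calculation about a single node and holds for every $d$. The new upper bound saves a factor of $d$.
\end{abstract}

\section{Introduction}

Whether the features of a dataset are independent is among the first questions one asks about it. In the property testing version of the question, an algorithm receives i.i.d.\ samples from a distribution $P$ on $\{0,1\}^n$. It must accept if $P$ is a product distribution, and reject if $P$ is at total variation distance at least $\eps$ from every product distribution, in each case with probability at least $2/3$.

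For unrestricted $P$, the number of samples needed is exponential in $n$ \citep{ADK15,DK16}. It is therefore natural to assume that $P$ has a short description, and \emph{Bayesian networks} (Bayes nets) are a standard way to provide one. In a degree-$d$ Bayes net the variables are generated one at a time, and the law of each depends on at most $d$ of the earlier ones. \citet{BCY22} determined the sample complexity of independence testing under this promise. The purpose of this paper is to give a simple proof of their theorem, in the following slightly stronger form.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $1\le d<n$ and $0<\eps\le 1/16$. The sample complexity of independence testing for degree-$d$ Bayes nets on $\{0,1\}^n$ with unknown graph is
\[
\Omega\bigl(2^{d/2}(n-d)/\eps^2\bigr)
\qquad\text{and}\qquad
O\bigl(d\,2^{d/2}\,n\log n/\eps^2\bigr).
\]
In particular, it is $\tilde\Theta(2^{d/2}n/\eps^2)$.
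\end{theorem}

The last sentence follows because $n-d\ge n/(d+1)$, and both $d$ and $\log n$ are logarithmic in $2^{d/2}n$. For comparison, \citet[Theorems~3.1 and~4.1]{BCY22} prove the upper bound $O(d^2 2^{d/2}n\log n/\eps^2)$, and the lower bound $\Omega(2^{d/2}n/\eps^2)$ for $d\le c\log n$, with $c$ a small constant.

Our upper bound holds for all $\eps\in(0,1]$. The lower bound needs some restriction on $\eps$, since no distribution is $1$-far from uniform. The original proof also works below an absolute constant, as its hard instances are shown to be $\Omega(\eps)$-far. Appendix~\ref{app:large} extends our lower bound to every fixed $\eps<1$.

\subsection{Related Work}

Independence testing was brought into property testing by \citet{BFFKRW01}, and optimal bounds for unstructured distributions are due to \citet{ADK15} and \citet{DK16}. Testing of graphical models began with \citet{DDK19} for Ising models, and with \citet{CDKS20} and \citet{DP17} for Bayes nets. \citet{CDKS20} proved two lower bounds for uniformity testing. The first is $\Omega(n/\eps^2)$ for $d=1$, and hides a random matching. The second is $\Omega(2^{d/2}\sqrt n/\eps^2)$ for a known graph, and uses a block of variables as a ``pointer'' to one of many product distributions.

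The closest work is that of \citet{BCY22}, whose hard instances combine the pointer with the matching. We keep their pointer, their division of the lower bound into indistinguishability and distance, and their plan of testing all small sets of variables. Subsequent papers treat degree testing \citep{ABCY23}, identity testing \citep{CY24}, and closeness testing \citep{CPSY26}. The last of these still quotes the lower bound with its logarithmic restriction on $d$, and we know of no later proof of it.

\subsection{Our techniques}

\noindent\textit{Upper bound.}
We follow the testing-by-learning method of \citet{ADK15}. We learn one product distribution $Q$, and compare $P$ with $Q$ on every set of at most $d+1$ variables. Hellinger subadditivity \citep{DP17} guarantees that one of these sets exposes a large distance. \citet{BCY22} learn a new product distribution inside each local test. They therefore need a separate Hellinger independence tester, and a projection lemma that costs a factor of $d$. Fixing $Q$ once removes both.

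To fix $Q$ once, we must learn each marginal in $\chi^2$ divergence with high probability. \citet{ABCY23} do this for general alphabets; for a single bit, a median of add-one estimates suffices. The local comparison is the $\chi^2$-versus-Hellinger test of \citet{DKW18}, for which we give a short proof. It uses the standard inner product of two independent batches (see, e.g., \citealp{YY26}), with denominators padded in the spirit of the flattening of \citet{DK16}.

\medskip
\noindent\textit{Lower bound.}
The original proof bounds the $\chi^2$ divergence of the entire sample. This leads to the cycles in a union of two random matchings, and then to moment generating functions of squared and truncated binomials and multinomials. Two changes remove all of this.

First, we discard the matching. We split the non-pointer variables into \emph{hubs} and \emph{leaves}, and let every leaf pick a hub \emph{independently}. Several leaves may pick the same hub, which does no harm because only in-degrees are bounded. Given all observed values of the pointer and hubs, the data at different leaves are now independent, even after averaging over the hidden network.

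Second, we measure the entire sample in Kullback--Leibler divergence, which is then exactly $k$ times the divergence for one leaf, where $k$ is the number of leaves. The second moment method \citep{IS03,Pan08} is applied to that one leaf only. There, two independent choices are orthogonal unless they use the same hub. This has probability at most $1/k$, which cancels the factor $k$. Adding up information over independent blocks is a familiar device (see, e.g., \citealp{DK16}); what is new here is a hard instance to which it applies.

Distance from product distributions comes from a symmetry. Negating all hubs moves a hard instance a long way, but barely moves any product distribution that is close to it.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, $U$ for the uniform distribution, $P^{\otimes m}$ for the law of $m$ i.i.d.\ samples from $P$, and $P_T$ for the marginal of $P$ on the coordinates in $T$. The notation $\tilde\Theta$ hides factors polylogarithmic in its argument.

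\smallskip
\noindent\textbf{Bayesian networks.}
A distribution $P$ on $\{0,1\}^n$ is a \emph{degree-$d$ Bayes net} if $P(x)=\prod_i P_i(x_i\mid x_{\Pi_i})$, where the $\Pi_i$ are the parent sets of a directed acyclic graph on $[n]$ and $|\Pi_i|\le d$ for all $i$.

\smallskip
\noindent\textbf{Distances between distributions.}
With $B(P,Q)\eqdef\sum_x\sqrt{P(x)Q(x)}$, we use
\begin{align*}
\dtv(P,Q)&=\tfrac12\sum_x|P(x)-Q(x)|, &
\dhel^2(P,Q)&=\tfrac12\sum_x\bigl(\sqrt{P(x)}-\sqrt{Q(x)}\bigr)^2=1-B(P,Q),\\
\dkl(P,Q)&=\sum_xP(x)\ln\frac{P(x)}{Q(x)}, &
\dchi(P,Q)&=\sum_x\frac{(P(x)-Q(x))^2}{Q(x)}=\sum_x\frac{P(x)^2}{Q(x)}-1 .
\end{align*}
Recall that $\dhel^2\le\dtv\le\sqrt2\,\dhel$, that $\dkl\ge2\dtv^2$ (Pinsker's inequality), and that $1+\dchi$ is multiplicative over independent coordinates.

\smallskip
\noindent\textbf{Tools from previous work.}
The upper bound uses three known facts, whose proofs are short enough to include.

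\begin{fact}[Median trick]\label{fact:median}
Let $R$ be odd. If each of $R$ independent real random variables lies in an interval $I$ with probability at least $3/4$, then their median lies in $I$ with probability at least $1-e^{-R/8}$.
\end{fact}
\begin{proof}
The median is in $I$ whenever more than half of the variables are. Apply Hoeffding's inequality.
\end{proof}

\begin{lemma}[\citealp{KOPS15}]\label{lem:addone}
If $N\sim\operatorname{Bin}(s,p)$ and $t=\frac{N+1}{s+2}$, then $\E\,\dchi(\Bern(p),\Bern(t))\le\frac1{s+1}$.
\end{lemma}
\begin{proof}
We have $\E\frac{p}{N+1}=\frac1{s+1}\sum_{j=0}^s\binom{s+1}{j+1}p^{j+1}(1-p)^{s-j}\le\frac1{s+1}$, so $\E\frac{p^2}{t}\le p\,\frac{s+2}{s+1}$. By symmetry, $\E\frac{(1-p)^2}{1-t}\le(1-p)\frac{s+2}{s+1}$. Add these bounds and subtract $1$.
\end{proof}

\begin{lemma}[\citealp{DP17}]\label{lem:subadd}
Let $P$ be a Bayes net with parent sets $\Pi_i$, let $Q$ be a product distribution, and put $T_i=\Pi_i\cup\{i\}$. Then $\dhel^2(P,Q)\le\sum_{i=1}^n\dhel^2(P_{T_i},Q_{T_i})$.
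\end{lemma}
\begin{proof}
Number the nodes in topological order and write $b(A)=B(P_A,Q_A)$, with $b(\emptyset)=1$. For $\Pi_i\subseteq A\subseteq[i-1]$, the factorizations of $P$ and $Q$ give
\[
b(A)-b(A\cup\{i\})=\sum_{x_A}\sqrt{P_A(x_A)Q_A(x_A)}\;\dhel^2\bigl(P_i(\cdot\mid x_{\Pi_i}),Q_i\bigr).
\]
Group the terms by $x_{\Pi_i}$. By Cauchy--Schwarz, the right side is largest for $A=\Pi_i$. Hence $b([i-1])-b([i])\le b(\Pi_i)-b(T_i)\le1-b(T_i)$. Sum over $i$.
\end{proof}

\section{Upper Bound for Independence Testing}

This section proves the upper bound in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:ub}
For $1\le d<n$ and $\eps\in(0,1]$, Algorithm~\ref{alg} tests independence of degree-$d$ Bayes nets on $\{0,1\}^n$ with $O(d\,2^{d/2}n\log n/\eps^2)$ samples.
\end{theorem}

Set $K\eqdef2^{d+1}$, $\gamma\eqdef\eps^2/(10n)$, $\tau\eqdef\gamma/K$, and $s\eqdef\lceil100\sqrt K/\gamma\rceil$. Let $R$ be the least odd integer with $R\ge8\ln(6n^{d+1})$. For distributions $p,q$ on at most $K$ points, define
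\[
\Delta(p,q)\eqdef\sum_x\frac{(p(x)-q(x))^2}{q(x)+\tau},
\qquad
\widehat\Delta\eqdef\sum_x\frac{(\hat p(x)-q(x))(\hat p'(x)-q(x))}{q(x)+\tau},
\]
where $\hat p,\hat p'$ are the empirical distributions of two independent batches of $s$ samples from $p$.

\begin{algo}[Independence tester]\label{alg}
Draw $3R$ batches of $s$ samples from $P$.
\begin{enumerate}
\item For each $i\in[n]$, let $q_i$ be the median of $(N+1)/(s+2)$ over the first $R$ batches, where $N$ counts the samples of the batch with $x_i=1$. Set $Q\eqdef\bigotimes_i\Bern(q_i)$.
\item Arrange the other batches in $R$ pairs. For each nonempty $T\subseteq[n]$ with $|T|\le d+1$, compute $\widehat\Delta$ for $(p,q)=(P_T,Q_T)$ from every pair, and let $Z_T$ be the median.
\item Accept if $Z_T<2\gamma$ for all these $T$, and reject otherwise.
\end{enumerate}
\end{algo}

The local test rests on one lemma, a variant of \citet[Theorem~1]{DKW18}.

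\begin{lemma}\label{lem:local}
Let $p,q$ be distributions on at most $K$ points, and let $\Delta=\Delta(p,q)$. Then
\begin{enumerate}
\item[(i)] $\dhel^2(p,q)-\gamma/2\le\Delta\le\dchi(p,q)$;
\item[(ii)] $|\widehat\Delta-\Delta|\le\frac12\max(\Delta,\gamma)$ with probability at least $3/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The second inequality is immediate. For the first, fix a point and drop it from the notation. If $p+q<\tau$, then $(\sqrt p-\sqrt q)^2<\tau$. Otherwise $q+\tau\le2(p+q)$, and so
\[
(\sqrt p-\sqrt q)^2\le\frac{(p-q)^2}{p+q}\le\frac{2(p-q)^2}{q+\tau}.
\]
Summing over the points gives $2\dhel^2(p,q)\le2\Delta+K\tau=2\Delta+\gamma$.

(ii) Let $\mu=\max(\Delta,\gamma)$. With operations on vectors taken coordinatewise, put
\[
a=q+\tau,\qquad v=(p-q)/\sqrt a,\qquad \xi=(\hat p-p)/\sqrt a,\qquad \xi'=(\hat p'-p)/\sqrt a .
\]
Then $\Delta=\|v\|_2^2$ and $\widehat\Delta-\Delta=\ip v\xi+\ip v{\xi'}+\ip\xi{\xi'}$. The vectors $\xi,\xi'$ are independent and centered, so these three terms are centered and uncorrelated. The covariance $\Sigma$ of $\xi$ satisfies $0\preceq\Sigma\preceq\Lambda\eqdef\operatorname{diag}(p/a)/s$, and hence $\tr\Sigma^2\le\tr\Sigma\Lambda\le\tr\Lambda^2$. With $\rho\eqdef\|p/a\|_2/s$, we get
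\[
\E(\widehat\Delta-\Delta)^2=2v^\top\Sigma v+\tr\Sigma^2\le2\rho\Delta+\rho^2 .
\]
Since $p/a=q/a+v/\sqrt a$ and $a\ge\max(q,\tau)$,
\[
\rho\le\frac{\sqrt K+\sqrt{\Delta/\tau}}{s}\le\frac{\gamma+\sqrt{\gamma\Delta}}{100}\le\frac\mu{50}.
\]
Thus $\E(\widehat\Delta-\Delta)^2\le\mu^2/16$, and Chebyshev's inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
The algorithm draws $3Rs=O(d\,2^{d/2}n\log n/\eps^2)$ samples. Write $\Delta_T=\Delta(P_T,Q_T)$, and consider the events
\begin{equation}\label{eq:good}
\dchi(P_{\{i\}},Q_{\{i\}})\le4/s
\qquad\text{and}\qquad
|Z_T-\Delta_T|\le\tfrac12\max(\Delta_T,\gamma),
\end{equation}
one for each $i\in[n]$ and one for each tested set $T$.

The function $t\mapsto\dchi(P_{\{i\}},\Bern(t))$ is convex on $(0,1)$, so it is at most $4/s$ on an interval. By Lemma~\ref{lem:addone} and Markov's inequality, each batch estimate falls in this interval with probability at least $3/4$. By Fact~\ref{fact:median}, an event of the first kind fails with probability at most $e^{-R/8}$. The same bound holds for the second kind, by conditioning on $Q$ and using Lemma~\ref{lem:local}(ii). There are at most $2n^{d+1}$ events, so all of them hold with probability at least $2/3$. Assume that they do.
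\begin{itemize}
\item \textit{Completeness.} Let $P$ be a product distribution. As $d+1\le2\sqrt K$, every tested $T$ has
\[
\Delta_T\le\dchi(P_T,Q_T)\le(1+4/s)^{d+1}-1\le e^{0.08\gamma}-1\le\gamma .
\]
By \eqref{eq:good}, $Z_T\le3\gamma/2$ for all $T$, and the algorithm accepts.
\item \textit{Soundness.} Let $P$ be $\eps$-far from every product distribution. Then $\dhel^2(P,Q)\ge\eps^2/2$, and Lemma~\ref{lem:subadd} gives a tested $T$ with $\dhel^2(P_T,Q_T)\ge\eps^2/(2n)=5\gamma$. By Lemma~\ref{lem:local}(i), $\Delta_T>4\gamma$. By \eqref{eq:good}, $Z_T>2\gamma$, and the algorithm rejects.\qedhere
\end{itemize}
\end{proof}

\section{The $\Omega(2^{d/2}(n-d)/\eps^2)$ Lower Bound}

We turn to the lower bound in Theorem~\ref{thm:main}. This section uses nothing from the previous one.

\begin{theorem}\label{thm:lb}
For $1\le d<n$ and $0<\eps\le1/16$, every independence tester for degree-$d$ Bayes nets on $n$ bits uses at least $2^{d/2}(n-d)/(300\,\eps^2)$ samples.
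\end{theorem}

\paragraph{Notation.}
We encode bits as $\pm1$. Given $k,\ell\ge1$ with $(d-1)+\ell+k=n$, split a point of $\{\pm1\}^n$ into a \emph{pointer} $z\in\{\pm1\}^{d-1}$, \emph{hubs} $x\in\{\pm1\}^\ell$, and \emph{leaves} $y\in\{\pm1\}^k$. Write $w=(z,x)$.

\begin{definition}[Mixture of Stars]\label{def:stars}
A \emph{random rule} is the function $g(w)=f(z)\,x_j$, where $j\in[\ell]$ and $f\colon\{\pm1\}^{d-1}\to\{\pm1\}$ are independent and uniformly random. Given $\delta\in(0,1)$, draw $k$ independent random rules $\bg=(g_1,\dots,g_k)$ and set
\[
P_\bg(w,y)\eqdef2^{-n}\prod_{i=1}^k\bigl(1+\delta\,y_i\,g_i(w)\bigr).
\]
\end{definition}

Under $P_\bg$, the vector $w$ is uniform, and given $w$ the leaves are independent with means $\delta g_i(w)$. The parents of a leaf are the $d-1$ pointer bits and one hub, and the other nodes have no parents. So $P_\bg$ is a degree-$d$ Bayes net. We will prove two lemmas about it.

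\begin{lemma}[Indistinguishability]\label{lem:indist}
For $m\ge1$, the mixture $M\eqdef\E_\bg[P_\bg^{\otimes m}]$ satisfies
\[
\dkl(M,U^{\otimes m})\le\frac k\ell\Bigl(e^{m^2\delta^4/2^d}-1\Bigr).
\]
\end{lemma}

\begin{lemma}[Distance from product]\label{lem:far}
If $k\delta^2\le1/4$, then $\dtv(P_\bg,Q)\ge\delta\sqrt k/8$ for every $\bg$ and every product distribution $Q$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Take $k=\lfloor(n-d+1)/2\rfloor$, so that $\ell\ge k\ge(n-d)/2$, and take $\delta=8\eps/\sqrt k$. By Lemma~\ref{lem:far}, every $P_\bg$ is $\eps$-far from all product distributions. A tester with $m$ samples therefore accepts with probability at most $1/3$ under $M$, and at least $2/3$ under $U^{\otimes m}$. Hence $\dtv(M,U^{\otimes m})\ge1/3$, and Pinsker's inequality gives $\dkl(M,U^{\otimes m})\ge2/9$. By Lemma~\ref{lem:indist}, $m^2\delta^4/2^d\ge\ln(11/9)>1/5$, and so
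\[
m\ge\frac{2^{d/2}}{\sqrt5\,\delta^2}=\frac{2^{d/2}k}{64\sqrt5\,\eps^2}\ge\frac{2^{d/2}(n-d)}{300\,\eps^2}.\qedhere
\]
\end{proof}

\subsection{The Mixture Is Hard to Tell from Uniform (Lemma~\ref{lem:indist})}

Group the $m$ samples by variable. Let $\bw=(w^1,\dots,w^m)$ list the observed pointers and hubs, and let $\by_i=(y_i^1,\dots,y_i^m)$ list the observed values of leaf $i$. Since the rules are independent, the density of $M$ with respect to $U^{\otimes m}$ factors over the leaves:
\[
\E_\bg\prod_{i=1}^k\prod_{t=1}^m\bigl(1+\delta y_i^tg_i(w^t)\bigr)=\prod_{i=1}^kL_i,
\qquad\text{where}\quad
L_i\eqdef\E_g\prod_{t=1}^m\bigl(1+\delta y_i^tg(w^t)\bigr).
\]
Write $\E_U$ for expectation under $U^{\otimes m}$. Under that law, and given $\bw$, the variables $L_1,\dots,L_k$ are i.i.d.\ with mean $1$. Using this and then $\ln u\le u-1$,
\begin{equation}\label{eq:oneleaf}
\dkl(M,U^{\otimes m})=\sum_{i=1}^k\E_U[L_1\cdots L_k\ln L_i]=k\,\E_U[L_1\ln L_1]\le k\bigl(\E_U[L_1^2]-1\bigr).
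\end{equation}

Let $g=f(z)x_j$ and $g'=f'(z)x_{j'}$ be independent random rules, and let $\ip g{g'}$ be the mean of $g(w)g'(w)$ over uniform $w$. For a uniform sign $y$ and a uniform $w$, the product $(1+\delta yg(w))(1+\delta yg'(w))$ has mean $1+\delta^2\ip g{g'}$. The samples are independent, so
\[
\E_U[L_1^2]=\E_{g,g'}\bigl(1+\delta^2\ip g{g'}\bigr)^m\le\E_{g,g'}\,e^{m\delta^2\ip g{g'}}.
\]
If $j\ne j'$, then $\ip g{g'}=0$. With the remaining probability $1/\ell$ we have $j=j'$, and then $\ip g{g'}$ is the average of the $D\eqdef2^{d-1}$ independent uniform signs $f(z)f'(z)$. Since $\cosh u\le e^{u^2/2}$,
\[
\E_U[L_1^2]-1\le\frac1\ell\Bigl(\cosh^D(m\delta^2/D)-1\Bigr)\le\frac1\ell\Bigl(e^{m^2\delta^4/2^d}-1\Bigr).
\]
Substituting into \eqref{eq:oneleaf} proves the lemma.\qed

\subsection{Every Mixture of Stars Is Far from Product (Lemma~\ref{lem:far})}

Let $P=P_\bg$, and let $P^-$ be its image under the reflection $(z,x,y)\mapsto(z,-x,y)$. The reflection negates every rule, so $P^-$ is given by the formula for $P$ with $-\delta$ in place of $\delta$.

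Write the product distribution $Q$ as $Q_W\otimes Q_Y$, according to the blocks $w$ and $y$. As in \citet{BFFKRW01}, we replace the first factor by the true marginal $P_W$, which is uniform. The result $Q'\eqdef P_W\otimes Q_Y$ satisfies $\dtv(Q',Q)=\dtv(P_W,Q_W)\le\dtv(P,Q)$. It is also invariant under the reflection, so it is equally far from $P$ and from $P^-$. By the triangle inequality,
\begin{equation}\label{eq:reflect}
\dtv(P,P^-)\le2\dtv(P,Q')\le4\dtv(P,Q).
\end{equation}

It remains to bound $\dtv(P,P^-)$ from below. Under $U$, the signs $\sigma_i\eqdef y_ig_i(w)$ are independent and uniform; let $S$ be their sum. With $\lambda\eqdef\operatorname{artanh}\delta\ge\delta$, we have $1\pm\delta\sigma_i=\sqrt{1-\delta^2}\,e^{\pm\lambda\sigma_i}$. Therefore
\begin{align*}
\dtv(P,P^-)&=\frac12\,\E\Bigl|\prod_i(1+\delta\sigma_i)-\prod_i(1-\delta\sigma_i)\Bigr|\\
&=(1-\delta^2)^{k/2}\,\E|\sinh(\lambda S)|\;\ge\;\sqrt{1-k\delta^2}\;\delta\,\E|S| .
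\end{align*}
As $\E S^2=k$ and $\E S^4\le3k^2$, H\"older's inequality gives $\E|S|\ge(\E S^2)^{3/2}/(\E S^4)^{1/2}\ge\sqrt{k/3}$. Since $k\delta^2\le1/4$, we obtain $\dtv(P,P^-)\ge\delta\sqrt k/2$. Together with \eqref{eq:reflect}, this proves the lemma.\qed

\begin{remark}
The only product distribution that the tester had to accept was $U$. So Theorem~\ref{thm:lb} also holds for uniformity, identity, and closeness testing of degree-$d$ Bayes nets. Moreover, taking $\ell=1$ and $k=n-d$ fixes the graph. The same two lemmas then give $m^2\delta^4/2^d\ge\ln(1+\frac2{9k})\ge\frac1{5k}$, that is, $m=\Omega(2^{d/2}\sqrt{n-d}/\eps^2)$. This recovers the known-graph bound of \citet[Appendix~A]{BCY22}.
\end{remark}

\appendix
\section{The Lower Bound for Large Distances}\label{app:large}

This appendix is not needed for Theorem~\ref{thm:main}. It shows that the same construction handles every fixed $\eps<1$, once $n-d$ exceeds a constant depending on $\eps$.

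\begin{proposition}
Let $\eps\in(0,1)$ and $A\eqdef8\ln\bigl(20/(1-\eps)^4\bigr)$. If $d\ge1$ and $n-d>2A$, then independence testing for degree-$d$ Bayes nets requires $\Omega(2^{d/2}(n-d)/A)$ samples.
\end{proposition}
\begin{proof}
Choose $k$ and $\ell$ as in the proof of Theorem~\ref{thm:lb}, so that $\ell\ge k>A$, and set $\delta^2=A/k$. Let $u_w$ be the unit vector $\sqrt{P_\bg(\cdot\mid w)}$. Let $\Gamma=\E_w[u_wu_w^\top]$, where $w$ (and $w'$ below) is uniform. For any product distribution $Q=Q_W\otimes Q_Y$, put $v=\sqrt{Q_Y}$. By Cauchy--Schwarz,
\[
B(P_\bg,Q)^2=\Bigl(\sum_w\sqrt{P_W(w)Q_W(w)}\,\ip{u_w}v\Bigr)^2\le v^\top\Gamma v\le(\tr\Gamma^2)^{1/2}.
\]
Now $\tr\Gamma^2=\E_{w,w'}\ip{u_w}{u_{w'}}^2$, and $\ip{u_w}{u_{w'}}^2$ has one factor $1-\delta^2$ for each $i$ with $g_i(w)\ne g_i(w')$. Let $r(w,w')=\Pr_g[g(w)\ne g(w')]$. This equals $1/2$ if $z\ne z'$, and otherwise equals the fraction of hubs on which $x$ and $x'$ differ. By Hoeffding's inequality, $r\ge1/4$ except with probability $e^{-\ell/8}$. Hence
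\[
\E_\bg\tr\Gamma^2=\E_{w,w'}\bigl(1-\delta^2r(w,w')\bigr)^k\le e^{-A/4}+e^{-\ell/8}\le2e^{-A/8}=\frac{(1-\eps)^4}{10}.
\]
By Markov's inequality, with probability at least $9/10$ over $\bg$, every product distribution $Q$ has $\dtv(P_\bg,Q)\ge1-B(P_\bg,Q)\ge\eps$. A tester therefore accepts under $M$ with probability at most $1/3+1/10$, which forces $\dtv(M,U^{\otimes m})\ge7/30$. Pinsker's inequality and Lemma~\ref{lem:indist} then give $m=\Omega(2^{d/2}/\delta^2)=\Omega(2^{d/2}(n-d)/A)$.
\end{proof}

\end{document}
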